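\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\d{\partial}
\def\dd{\operatorname{div}}
\def\ddt{\frac{d}{dt}}
\def\tr{\tilde{\rho}}
\def\tu{\tilde{u}}
\def\tP{\tilde{P}}
\def\ep{\varepsilon}
\def\nn{\mathbf{n}}
\def\Gi{\Gamma_{\rm in}}
\def\Go{\Gamma_{\rm out}}
\def\mR{\mathcal{R}}
\def\mL{\mathcal{L}}
\def\mM{\mathcal{M}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Asymptotic stability of in-flowing and out-flowing compressible viscous fluid in exterior domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isentropic compressible Navier-Stokes equations in an exterior domain, for a gas which is at rest at infinity and enters or leaves through the boundary. In three dimensions, for obstacles of arbitrary shape and small boundary data, we construct a stationary solution and prove that it is asymptotically stable under general small perturbations. Each boundary component may carry inflow or outflow. No relation is imposed between the inflow speed and the difference of the inflow and far-field densities, so the solution may contain an arbitrarily steep boundary layer. In two dimensions, we prove that the radial inflow and outflow solutions, whose velocity decays at the critical rate $1/|x|$, are stable under non-radial perturbations. In particular, the small stationary solutions of I.~Hashimoto and A.~Matsumura are stable in dimensions two and three, for both directions of the flow, every far-field density and every adiabatic exponent $\gamma\ge1$.
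\end{abstract}

\tableofcontents

\section{Introduction}

The density $\rho>0$ and the velocity $u$ of a viscous isentropic gas obey
\begin{subequations}\label{ns}
\begin{gather}
\d_t\rho+\dd(\rho u)=0,\\
\rho(\d_tu+u\cdot\nabla u)+\nabla P(\rho)=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dd u .
\end{gather}
\end{subequations}
Here $P(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma\ge1$, and the viscosities satisfy $\mu>0$ and $2\mu+n\lambda\ge0$. We pose \eqref{ns} in a connected exterior domain $\Omega\subset\R^n$, $n=2,3$, with non-empty compact $C^\infty$ boundary $\Gamma$. Let $\nn$ be the unit normal on $\Gamma$ pointing \emph{into} the fluid. We divide the connected components of $\Gamma$ into two groups, $\Gi$ and $\Go$, either of which may be empty. The boundary and far-field conditions are
\begin{subequations}\label{bdry}
\begin{gather}
u=u_b\ \text{ on }\Gamma,\qquad \rho=\rho_b\ \text{ on }\Gi,\qquad \lim_{|x|\to\infty}(\rho,u)=(\rho_+,0),\\
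u_b\cdot\nn>0\ \text{ on }\Gi,\qquad u_b\cdot\nn\le0\ \text{ on }\Go,\label{sign}
\end{gather}
\end{subequations}
where $u_b$ and $\rho_b>0$ are smooth and independent of time, and $\rho_+>0$ is a constant. Thus $\Go$ may include impermeable walls. The initial data $(\rho_0,u_0)$ are required to satisfy the compatibility conditions
\begin{equation}\label{compa}
\begin{aligned}
&u_0=u_b,\quad \rho_0u_0\cdot\nabla u_0+\nabla P(\rho_0)=Lu_0 &&\text{on }\Gamma,\\
&\rho_0=\rho_b,\quad \dd(\rho_0u_0)=0&&\text{on }\Gi .
\end{aligned}
\end{equation}

\subsection{Spherically symmetric stationary solution}

The model case is $\Omega=\{|x|>1\}$ with $u_b=U_b\,x/|x|$ and constant $U_b$, $\rho_b$. It is an inflow problem if $U_b>0$ and an outflow problem if $U_b<0$. Put
\[
\kappa_b:=U_b+|\rho_b-\rho_+|\ \text{ if }U_b>0,\qquad \kappa_b:=|U_b|\ \text{ if }U_b<0 .
\]
The following result is due to I.~Hashimoto and A.~Matsumura \cite{HM}; see also \cite{HNS,HHN}.

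\begin{lemma}\label{lem:HM}
If $\kappa_b$ is small, then \eqref{ns}--\eqref{bdry} has a spherically symmetric classical stationary solution $(\tr,\tu)$ with $\sup|\tr-\rho_+|\le C\kappa_b$. It is unique in a neighbourhood of $(\rho_+,0)$.
\end{lemma}

Y.~Huang and S.~Nishibata \cite{HN} prove that this solution is stable under small non-spherical perturbations when $n=3$ and $U_b<0$. For inflow, Y.~Huang, I.~Hashimoto and S.~Nishibata \cite{HHN} obtain stability under spherically symmetric perturbations, assuming that
\begin{equation}\label{old}
\gamma>1,\qquad \rho_+\text{ is small},\qquad |\rho_b-\rho_+|\le U_b^2 .
\end{equation}
They ask whether the first two conditions can be removed. The third condition suppresses a boundary layer of width $U_b$, in which $|\nabla\tr|$ is of order $|\rho_b-\rho_+|/U_b$.

\subsection{Main theorems}

For $T>0$, let $X(T)$ be the space of pairs $(\phi,\psi)$ such that
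\begin{gather*}
\phi\in C([0,T];H^2)\cap C^1([0,T];H^1),\qquad \psi\in C([0,T];H^3)\cap C^1([0,T];H^1_0),\\
\d_t\psi\in L^2(0,T;H^2),\qquad \d_t^2\psi\in L^2(0,T;L^2).
\end{gather*}
We call a stationary solution $(\tr,\tu)$ \emph{asymptotically stable with radius $\delta>0$} if the following holds. For all initial data satisfying \eqref{compa} and
\[
N_0:=\|\rho_0-\tr\|_{H^2}+\|u_0-\tu\|_{H^3}\le\delta,
\]
the problem \eqref{ns}--\eqref{bdry} has a unique global solution with $(\rho-\tr,u-\tu)\in X(T)$ for every $T$. Moreover, $\|\rho-\tr\|_{H^2}+\|u-\tu\|_{H^3}\le CN_0$ for all $t\ge0$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in\Omega}|(\rho-\tr,u-\tu)(t,x)|=0 .
\end{equation}

\begin{theorem}\label{thm:3d}
Let $\Omega\subset\R^3$ be any exterior domain as above, and let $\gamma\ge1$ and $\rho_+>0$. Fix a smooth vector field $g$ on $\Gamma$ satisfying the sign conditions \eqref{sign}, and a smooth function $g_0$ on $\Gi$. There exist $\kappa_*,C>0$ with the following property. Suppose that
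\[
u_b=\ep g,\qquad \rho_b=\rho_++\eta g_0,\qquad \ep>0,\qquad \kappa:=|\eta|+\sqrt\ep\le\kappa_* .
\]
Then \eqref{ns}--\eqref{bdry} has a stationary solution with $\tr-\rho_+\in H^3$, $\nabla\tu\in H^3$ and
\begin{equation}\label{stbound}
\|\tr-\rho_+\|_{L^\infty}+\|\nabla\tu\|_{L^\infty}\le C\kappa,\qquad \|\tu\|_{L^\infty}+\|\tu\|_{L^{3,\infty}}\le C\ep .
\end{equation}
It is unique in the neighbourhood \eqref{ball} of the approximate solution \eqref{approx}, and it is asymptotically stable with some radius $\delta>0$.
\end{theorem}

\begin{theorem}\label{thm:ball}
Let $n=2$ or $3$, $\Omega=\{|x|>1\}$, $\gamma\ge1$ and $\rho_+>0$. If $\kappa_b$ is small, then the solution of Lemma \ref{lem:HM} is asymptotically stable, both for $U_b>0$ and for $U_b<0$, without any symmetry assumption on the perturbation. For $U_b<0$, the radius $\delta$ is independent of $U_b$.
\end{theorem}

The parameters $\ep$ and $\eta$ in Theorem \ref{thm:3d} are unrelated. If $\eta g_0\not\equiv0$ is fixed and $\ep\to0$, the construction shows that $\|\nabla\tr\|_{L^2}$ grows like $\ep^{-1/2}$. Hence the stationary solution is not close to a constant in the norms used for the perturbation. Theorem \ref{thm:ball} removes all three conditions in \eqref{old}, together with the symmetry, for $n=2,3$ and perturbations small in $H^2\times H^3$.

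The results have three limitations. Except for outflow outside a ball or disk, the radius $\delta$ is allowed to depend on the boundary data. Inflow and outflow do not meet on the same boundary component. In the plane, we treat only the disk.

\paragraph{Related results.}
The stability of a gas at rest in a general three-dimensional exterior domain with adhesion boundary condition is the classical theorem of A.~Matsumura and T.~Nishida \cite{MN}. Small stationary exterior flows with impermeable boundary are constructed by A.~Novotn\'y and M.~Padula \cite{NP}. For strong solutions with flow through the boundary of a bounded domain, we refer to A.~Valli and W.~M.~Zaj\c{a}czkowski \cite{VZ} and to J.~R.~Kweon and R.~B.~Kellogg \cite{KwK}.

The classification of the large-time behaviour for inflow and outflow on the half line was proposed by A.~Matsumura \cite{M}. In the multi-dimensional half space, Y.~Kagei and S.~Kawashima \cite{KK} prove the stability of planar outflows, and T.~Nguyen and K.~Zumbrun \cite{NZ} treat spectrally stable non-characteristic boundary layers. M.~Suzuki and K.~Z.~Zhang \cite{SZ} allow a curved boundary for supersonic outflow, and M.-J.~Kang, H.~Kim and H.~Lee \cite{KKL} treat planar shocks in the outflow problem.

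For exterior domains with flow through the boundary and rest at infinity, the stability results known to us concern a ball. Besides \cite{HN,HHN}, there are the results of \cite{HNS,HN2} on symmetric perturbations of the outflow. E.~Feireisl, P.~Gwiazda and A.~\'Swierczewska-Gwiazda \cite{FGS} study the convergence of weak solutions to certain radial steady states, including the exterior outflow. Recent work on the heat-conducting model is reviewed in \cite{MS}. For incompressible plane flows with flux, stability is proved by J.~Guillod \cite{Gu}, using an inequality of A.~Russo \cite{Ru}, and by M.~Higaki \cite{Hi}. To our knowledge, neither general obstacles nor non-symmetric perturbations of the exterior inflow have been treated before, and the two-dimensional part of Theorem \ref{thm:ball} is also new.

Several of our tools are borrowed. The separation of tangential and normal derivatives comes from \cite{MN,HN}, and the effective viscous flux from \cite{NP,Ho}. Compensating functionals go back to \cite{SK}, and radial multipliers to \cite{Mo}. The use of $L^{3,\infty}$ for exterior flows follows \cite{KY}. Inequality \eqref{null} below is the version of Russo's inequality for fields which are not solenoidal.

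\paragraph{Outline of the paper.}
Section \ref{sec:ap} proves that every stationary solution satisfying the conditions (H1)--(H3) of Section \ref{ssec:reform} is stable. The argument has three steps.

1. In Section \ref{ssec:L2}, we close an estimate at the level of $L^2$ alone, measuring the pressure gradient in $H^{-1}$. The boundary layer enters only through Hardy's inequality, so its steepness plays no role.

2. In the plane, Hardy's inequality fails at infinity. In Section \ref{ssec:2d}, we show that the critical term is a time derivative, up to admissible errors. The same computation controls the local mean of the pressure.

3. In Sections \ref{ssec:damp}--\ref{ssec:high}, we estimate higher derivatives. The large derivatives of the layer and the inflow boundary integrals multiply only terms of lower order. These are absorbed by interpolation and step 1, and need no small coefficient.

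In Section \ref{sec:st}, we construct the stationary solution on the dilated domain $\ep^{-1}\Omega$ and verify (H1)--(H3) for both theorems. The Appendix contains auxiliary inequalities and the local existence theory.

\paragraph{Notations.}
\begin{enumerate}
\item We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The norms of $H^k$ and $L^\infty$ are $\|\cdot\|_k$ and $\|\cdot\|_\infty$, and $\|\cdot\|_{-1}$ is the norm of the dual of $H^1_0$. The completion of $C_c^\infty(\Omega)$ under $\|\nabla\cdot\|$ is $\dot H^1_0$, and its dual is $\dot H^{-1}$.
\item We set $r=|x|$, $d=\operatorname{dist}(x,\Gamma)$, $\nu=2\mu+\lambda$, $P_+=P(\rho_+)$, $\tP=P(\tr)$ and
\[
a(v,w)=\mu\la\nabla v,\nabla w\ra+(\mu+\lambda)\la\dd v,\dd w\ra .
\]
\item Let $\vartheta=\vartheta(d)$ be a cut-off function, equal to $1$ near $\Gamma$ and supported in a thin tubular neighbourhood of $\Gamma$. We extend $\nn$ to $\Omega$ as $\vartheta\nabla d$, and put
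\[
\d_\nn=\nn\cdot\nabla,\qquad X_i=\d_i-\nn_i\d_\nn .
\]
The fields $X_i$ are tangent to $\Gamma$. A product of $k$ of them is written $X^\beta$, $|\beta|=k$.
\item On $\Omega_\ep:=\ep^{-1}\Omega$, $0<\ep\le1$, we use the same symbols, with $\nn(\ep y)$ as the normal field.
\end{enumerate}

\section{A-priori estimates}\label{sec:ap}

\subsection{Reformulation and energy norm $N(T)$}\label{ssec:reform}

In this section, $\Omega$ is arbitrary if $n=3$, and $\Omega=\{r>1\}$ if $n=2$. Put $V=x/r^2$. Let $\varpi=1$ for $n=3$ and $\varpi=r^{-1/2}$ for $n=2$. We consider a stationary solution which satisfies the following conditions, with a small constant $\kappa$ and an arbitrary constant $\Lambda\ge1$.
\begin{itemize}
\item[(H1)] $\|(\tr-\rho_+,\tu,\nabla\tu)\|_\infty\le\kappa$, and $\|\zeta\nabla\tr\|\le\kappa\|\nabla\zeta\|$ for all $\zeta\in H^1_0$.
\item[(H2)] If $n=3$, then
\[
\|(\tr-\rho_+,\nabla\tu)\|+\|\tu\|_{L^{3,\infty}}+\|\dd\tu\|_{L^{3/2}}\le\kappa .
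\]
If $n=2$, then there is a constant $m$ with $|m|\le\kappa$ such that
\[
r^2|\tr-\rho_+|+r^2(r-1)|\nabla\tr|+r|\tu|+r^4|\nabla(\tu-mV)|\le\kappa .
\]
\item[(H3)] $\|\varpi^{-1}\nabla^k(\tr-\rho_+,\nabla\tu)\|\le\Lambda$ for $0\le k\le3$, and $u_b\cdot\nn\ge\Lambda^{-1}$ on $\Gi$.
\end{itemize}
Constants $C,c>0$ depend only on $\Omega,\rho_+,K,\gamma,\mu,\lambda$. Constants $C_\Lambda$ may also depend on $\Lambda$.

The differences $\phi=\rho-\tr$, $\psi=u-\tu$ and $p=P(\rho)-\tP$ satisfy
\begin{subequations}\label{pert}
\begin{align}
\d_tp+u\cdot\nabla p&=h:=-\gamma P(\rho)\dd\psi-\psi\cdot\nabla\tP-\gamma p\dd\tu,\label{pp}\\
-L\psi+\nabla p&=G:=-\rho\d_t\psi-\rho u\cdot\nabla\psi-\rho\psi\cdot\nabla\tu-\phi\,\tu\cdot\nabla\tu,\label{ppsi}
\end{align}
\end{subequations}
with $\psi=0$ on $\Gamma$ and $p=0$ on $\Gi$. We also use the equivalent form
\begin{equation}\label{pert2}
\d_tp+\tu\cdot\nabla p+\gamma P_+\dd\psi=e_1+e_2,\qquad \d_t(\tr\psi)-L\psi+\nabla p=b_1+b_2,
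\end{equation}
where
\begin{align*}
e_1&=-\gamma(\tP-P_+)\dd\psi-\psi\cdot\nabla\tP-\gamma p\dd\tu,& e_2&=-\gamma p\dd\psi-\psi\cdot\nabla p,\\
b_1&=-\rho\tu\cdot\nabla\psi-\rho\psi\cdot\nabla\tu-\phi\,\tu\cdot\nabla\tu,& b_2&=-\phi\d_t\psi-\rho\psi\cdot\nabla\psi .
\end{align*}
Let $\Omega_*=\Omega\cap\{r<R_*\}$, where $R_*$ is large and fixed, and $R_*=5$ if $n=2$. Define
\begin{gather*}
N=N(T):=\sup_{0\le t\le T}\big(\|\phi\|_2+\|\psi\|_3\big),\\
[p]:=\|\nabla p\|_{-1}+\|p\|_{L^2(\Omega_*)},\qquad B:=\int_\Gamma|u_b\cdot\nn|\,p^2,\qquad D_0:=\|\nabla\psi\|^2+[p]^2+B,\\
D:=D_0+\|\nabla p\|_1^2+\|\nabla\psi\|_2^2+\|\d_t\psi\|_2^2+\|\d_t^2\psi\|^2 .
\end{gather*}

\begin{lemma}\label{lem:local}
Assume (H1)--(H3) with small $\kappa$. There are $\delta_1,T_*>0$, depending only on $\Lambda$, such that for data satisfying \eqref{compa} and $N(0)\le\delta_1$, the problem has a unique solution with $(\phi,\psi)\in X(T_*)$.
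\end{lemma}

The proof is given in Appendix \ref{app:local}. The rest of this section is devoted to the following estimate.

\begin{theorem}\label{thm:ap}
There is $\kappa_0>0$, independent of $\Lambda$, with the following property. If (H1)--(H3) hold with $\kappa=\kappa_0$, then there is $\delta_0=\delta_0(\Lambda)>0$ such that every solution in $X(T)$ with $N(T)\le\delta_0$ satisfies
\[
N(T)^2+\int_0^TD\,dt\le C_\Lambda N(0)^2 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:ap}, $(\tr,\tu)$ is asymptotically stable, with a radius depending only on $\Lambda$.
\end{corollary}

\begin{proof}
A solution in $X(T)$ satisfies \eqref{compa} at every time, and $N(T)$ is continuous in $T$. Hence Lemma \ref{lem:local} and Theorem \ref{thm:ap} give the global solution and the uniform bound by continuation. By \eqref{pp}, both $\|\nabla(p,\psi)\|^2$ and the modulus of its time derivative are at most $C_\Lambda D$, which is integrable. Thus $\|\nabla(p,\psi)\|\to0$. Interpolation with the uniform $H^2$ bound gives \eqref{conv}.
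\end{proof}

From now on, $\delta_0$ is so small that $\|(\phi,p,\psi,\nabla\psi)\|_\infty\le\kappa$. Then $|\phi|\le C|p|$, and \eqref{pert} gives
\[
\|p\|_2+\|\d_tp\|_1+\|\d_t\psi\|_1\le C_\Lambda N .
\]

\subsection{$L^2$-estimate}\label{ssec:L2}

We denote by $\mR$ any quantity with $|\mR|\le C\sqrt\kappa\,D_0+C_\Lambda ND$. Proposition \ref{prop:split} provides a decomposition
\begin{equation}\label{split}
p=p'+p'',\qquad \|p'\|+\|\nabla p''\|\le C\|\nabla p\|_{-1},\qquad \|p''\|_{L^2(\Gamma)}\le C[p].
\end{equation}
Together with \eqref{hardy3} and \eqref{hardy2}, it yields
\begin{equation}\label{weights}
\begin{aligned}
&[p]+\|p''\|_{L^6}\le C\|\nabla p\|_{-1}&&\text{if }n=3,\\
&\|r^{-3/2}(p,p'')\|\le C[p],\quad \|r^{-3/2}\psi\|\le C\|\nabla\psi\|&&\text{if }n=2 .
\end{aligned}
\end{equation}
Therefore (H1) and (H2) imply
\begin{equation}\label{mult}
\|f\psi\|\le C\kappa\|\nabla\psi\|,\qquad \|fp\|\le C\kappa[p]\qquad\text{for }f=\tr-\rho_+\text{ and }f=\nabla\tu .
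\end{equation}
If $n=3$, this also holds for $f=\tu$. It follows that
\begin{equation}\label{eb}
\|(e_1,b_1)\|\le C\kappa D_0^{1/2},\qquad \|(e_2,b_2)\|\le C_\Lambda ND^{1/2}.
\end{equation}
In both dimensions, the Gagliardo-Nirenberg inequality gives $\|(p,\psi)\|_{L^4}^2\le C_\Lambda ND^{1/2}$. Hence
\begin{equation}\label{cubic}
\int_\Omega|f|\,(|e_2|+|b_2|)\le C_\Lambda ND\qquad\text{whenever }\|f\|_{L^4}\le C\|(p,\psi)\|_{L^4}.
\end{equation}

\begin{lemma}\label{lem:E0}
Let $E_0=\frac12\int_\Omega\{\rho|\psi|^2+p^2/(\gamma\tP)\}$. Then
\[
\ddt E_0+c(\|\nabla\psi\|^2+B)\le\mR-\rho_+m\int_\Omega\psi\cdot(\psi\cdot\nabla)V,
\]
where the last term is absent if $n=3$.
\end{lemma}

\begin{proof}
Multiply \eqref{pp} by $p/(\gamma\tP)$ and \eqref{ppsi} by $\psi$. The stationary continuity equation gives $\dd(\tu/\tP)=(1+\gamma)\dd\tu/\tP$. Since $p=0$ on $\Gi$, we obtain
\begin{align*}
&\ddt E_0+a(\psi,\psi)+\int_\Gamma\frac{|u_b\cdot\nn|p^2}{2\gamma\tP}
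=\frac{1-\gamma}{2\gamma}\int\frac{p^2}{\tP}\dd\tu-\int p\,\psi\cdot\nabla\log\tr\\
&\qquad-\int\phi\,\psi\cdot(\tu\cdot\nabla)\tu-\int\rho\,\psi\cdot(\psi\cdot\nabla)\tu+\int\frac{pe_2}{\gamma\tP}=:\sum_{i=1}^5I_i .
\end{align*}
For $n=3$, we have
\[
|I_1|\le C\|\dd\tu\|_\infty\|p'\|^2+C\|\dd\tu\|_{L^{3/2}}\|p''\|_{L^6}^2\le C\kappa[p]^2 .
\]
For $n=2$, the same bound follows from $|\dd\tu|\le C\kappa r^{-4}$ and \eqref{weights}. Next,
\[
I_2=-\int p'\psi\cdot\nabla\log\tr+\int\log(\tr/\rho_+)\,(\psi\cdot\nabla p''+p''\dd\psi).
\]
The first integral is at most $C\kappa\|p'\|\|\nabla\psi\|$ by (H1). For the second, we use $\|\tr-\rho_+\|_{L^3}\le\kappa$ if $n=3$, and $|\tr-\rho_+|\le\kappa r^{-2}$ if $n=2$. Hence $|I_2|\le C\kappa D_0$.

If $n=3$, then $|I_3|\le C\|\tu\psi\|\|p\nabla\tu\|$. If $n=2$, then $|\tu||\nabla\tu|\le C\kappa r^{-3}$. In both cases $|I_3|\le C\kappa D_0$. Also $I_5=\mR$ by \eqref{cubic}.

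In $I_4$, replacing $\rho$ by $\rho_+$ changes the integral by at most
\[
\big(\|(\tr-\rho_+)\psi\|+\|\phi\psi\|\big)\|\psi\nabla\tu\|=\mR .
\]
If $n=3$, an integration by parts bounds the remaining integral by $C\|\tu\psi\|\|\nabla\psi\|=\mR$. If $n=2$, then (H2) and \eqref{weights} allow us to replace $\tu$ by $mV$.
\end{proof}

Let $A=(1-\Delta)^{-1}$, acting componentwise with the Dirichlet condition.

\begin{lemma}\label{lem:E1}
The functional $E_1=\la\tr\psi,A\nabla p\ra$ satisfies $|E_1|\le C\|\psi\|\|p\|$ and
\[
\ddt E_1+\frac12\|\nabla p\|_{-1}^2\le C\|\nabla\psi\|^2+\mR .
\]
\end{lemma}

\begin{proof}
Put $\zeta=A\nabla p$ and $\xi=\dd A(\tr\psi)$. Then $\|\zeta\|_1^2=\la\nabla p,\zeta\ra=\|\nabla p\|_{-1}^2$, which gives the bound on $E_1$. By \eqref{pert2},
\[
\ddt E_1+\|\nabla p\|_{-1}^2=-a(\psi,\zeta)+\la b_1+b_2,\zeta\ra-\la\xi,\d_tp\ra .
\]
For $f\in H^1_0$, testing $(1-\Delta)Af=f$ with $-\Delta Af$ and using \eqref{ell} gives $\|\nabla Af\|_1\le C\|\nabla f\|$. By (H1), $\|\nabla(\tr\psi)\|\le C\|\nabla\psi\|$. Hence $\|\xi\|_1\le C\|\nabla\psi\|$.

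We insert the first equation of \eqref{pert2} for $\d_tp$. In view of \eqref{eb}, only the transport term requires attention. By \eqref{split},
\[
\la\xi,\tu\cdot\nabla p\ra=\la\xi,\tu\cdot\nabla p''\ra-\la\dd(\xi\tu),p'\ra-\int_\Gamma(u_b\cdot\nn)\,\xi\,(p-p'').
\]
Since $|u_b|\le\kappa$, this is at most $C\|\xi\|_1(\kappa[p]+\sqrt{\kappa B})=\mR$ in modulus.
\end{proof}

\subsection{Correctors in two dimensions}\label{ssec:2d}

Let $n=2$. Two points remain: the last term in Lemma \ref{lem:E0} must be handled, and $\|\nabla p\|_{-1}$ does not control $[p]$.

Let $Z=\chi(r)V$, where $\chi$ is smooth and non-decreasing, $\chi=0$ for $r\le3$ and $\chi=1$ for $r\ge4$. Then $\dd Z=\chi'/r\ge0$. Let $J$ be the convolution with a radial mollifier supported in the unit disk, and put $q=Jp$ on $\{r>2\}$. By \eqref{split} and \eqref{weights},
\begin{equation}\label{q}
\|(p-q,\nabla q)\|_{L^2(r>2)}\le C\|\nabla p\|_{-1},\qquad \|r^{-3/2}q\|_{L^2(r>2)}\le C[p].
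\end{equation}
Let $\Pi$ be either the identity $\mathrm{Id}$ or the angular average $\Pi_0$. In both cases, $\Pi$ is an orthogonal projection which commutes with $\d_r$ and with radial weights, and it does not increase $L^4$ norms or Dirichlet integrals. Define
\[
E_\Pi=\la\Pi q,Z\cdot\tr\psi\ra,\qquad\text{so that}\qquad|E_\Pi|\le C\|p\|\|\psi\| .
\]

\begin{lemma}\label{lem:cor}
We have
\[
\ddt E_\Pi=\frac12\int(\Pi q)^2\dd Z-\gamma P_+\rho_+\la\dd\psi,\Pi(Z\cdot\psi)\ra+F_\Pi+\mR,
\]
where $|F_\Pi|\le CD_0^{1/2}(\|\nabla\psi\|+\|\nabla p\|_{-1})$.
\end{lemma}

\begin{proof}
Put $w=\Pi(Z\cdot\tr\psi)$. By \eqref{pert2},
\[
\ddt E_\Pi=\la Z\Pi q,-\nabla p+L\psi+b_1+b_2\ra+\la Jw,-\gamma P_+\dd\psi-\tu\cdot\nabla p+e_1+e_2\ra .
\]
Since $|Z|\le r^{-1}$ and $|\nabla Z|\le Cr^{-2}$, we infer from (H2), \eqref{weights} and \eqref{q} that
\begin{gather*}
\|\nabla(Z\Pi q)\|+\|r^{-1/2}Z\Pi q\|\le C[p],\qquad \|\nabla w\|+\|r^{-1/2}w\|\le C\|\nabla\psi\|,\\
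\|r^{1/2}(b_1,e_1)\|_{L^2(r>2)}\le C\kappa D_0^{1/2}.
\end{gather*}
Thus the terms containing $b_1$ and $e_1$ are $\mR$. So are those containing $b_2$ and $e_2$, by \eqref{cubic}. The term containing $L\psi$ is at most $C[p]\|\nabla\psi\|$, and
\[
|\la Jw,\tu\cdot\nabla p\ra|\le\|\tu Jw\|_1\|\nabla p\|_{-1}\le C\kappa D_0 .
\]
The pressure term equals $\la\dd(Z\Pi q),p\ra$. By \eqref{q}, replacing $p$ by $q$ costs at most $C[p]\|\nabla p\|_{-1}$. Since $\dd(Z\Pi q)$ lies in the range of $\Pi$,
\[
\la\dd(Z\Pi q),q\ra=\la\dd(Z\Pi q),\Pi q\ra=\frac12\int(\Pi q)^2\dd Z .
\]
Finally, in the term containing $\dd\psi$ we use
\[
\|Jw-\rho_+\Pi(Z\cdot\psi)\|\le C\|\nabla w\|+C\|(\tr-\rho_+)\psi\|\le C\|\nabla\psi\|.\qedhere
\]
\end{proof}

We can now state the $L^2$-estimate for both dimensions.

\begin{lemma}\label{lem:low}
Let $n=2$ or $3$. If $\kappa$ is small, independently of $\Lambda$, then there is a functional $E$ with $c\|(p,\psi)\|^2\le E\le C\|(p,\psi)\|^2$ such that
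\[
\ddt E+cD_0\le C_\Lambda ND .
\]
\end{lemma}

\begin{proof}
For $n=3$, take $E=E_0+\sigma_1E_1$ with a small fixed $\sigma_1>0$. The claim follows from Lemmas \ref{lem:E0}, \ref{lem:E1} and \eqref{weights}.

Let $n=2$, and write $\psi=\psi_re_r+\psi_\theta e_\theta$ in polar coordinates. Since $\psi=0$ at $r=1$,
\[
\psi\cdot(\psi\cdot\nabla)V=\frac{\psi_\theta^2-\psi_r^2}{r^2},\qquad
\int(V\cdot\psi)\dd\psi=\int\frac{\psi_r^2+\psi_r\d_\theta\psi_\theta}{r^2}.
\]
On each circle, the integral of $\psi_r^2+\psi_\theta^2+2\psi_r\d_\theta\psi_\theta$ equals that of $\det(\psi,\d_\theta\psi)$. The latter does not change when a constant vector is subtracted from $\psi$. Wirtinger's inequality therefore gives
\begin{equation}\label{null}
\Big|\int\psi\cdot(\psi\cdot\nabla)V+2\int(V\cdot\psi)\dd\psi\Big|\le\|\nabla\psi\|^2 .
\end{equation}
Since $V-Z$ has bounded support and $|m|\le\kappa$, the last term in Lemma \ref{lem:E0} is equal to $2\rho_+m\la Z\cdot\psi,\dd\psi\ra+\mR$. It cancels against Lemma \ref{lem:cor} with $\Pi=\mathrm{Id}$, and we obtain
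\begin{equation}\label{2da}
\ddt\Big(E_0+\frac{2m}{\gamma P_+}E_{\rm Id}\Big)+c(\|\nabla\psi\|^2+B)\le\mR .
\end{equation}

Next take $\Pi=\Pi_0$. The radial component of a constant vector has zero angular mean, so Wirtinger's inequality gives $\|\Pi_0(Z\cdot\psi)\|\le\|\nabla\psi\|$. By Ne\v{c}as' inequality, $p$ is within $C\|\nabla p\|_{-1}$ of a constant in $L^2(\Omega_*)$. Hence
\[
[p]^2\le C\int(\Pi_0q)^2\dd Z+C\|\nabla p\|_{-1}^2 ,
\]
and Lemma \ref{lem:cor} yields
\begin{equation}\label{2db}
-\ddt E_{\Pi_0}+c[p]^2\le C(\|\nabla\psi\|^2+B+\|\nabla p\|_{-1}^2)+\mR .
\end{equation}
We set
\[
E=E_0+\frac{2m}{\gamma P_+}E_{\rm Id}+\sigma_1E_1-\sigma_2E_{\Pi_0}.
\]
Choosing $\sigma_1$, then $\sigma_2$, and then $\kappa$ small, we conclude from \eqref{2da}, \eqref{2db} and Lemma \ref{lem:E1}.
\end{proof}

\subsection{Damping estimate for the pressure}\label{ssec:damp}

The next lemma involves no time variable, and it will be used again for the stationary problem. For $k=2,3$, define
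\[
Q_k(f_1,f_2)=\sum_{|\alpha|=k}\la\d^\alpha f_1,\d^\alpha f_2\ra+M_*\sum_{|\beta|=k}\la X^\beta f_1,X^\beta f_2\ra .
\]

\begin{lemma}\label{lem:damp}
There are $M_*,c,C>0$, independent of $\ep\in(0,1]$, such that the following holds on $\Omega_\ep$. Suppose that $\nabla v\in H^k$, $\nabla s\in H^{k-1}$, $v=0$ on the boundary, and $-Lv+\nabla s=G$. Then
\[
Q_k(s,\dd v)\ge c\|\nabla^ks\|^2-C\ell^2,\qquad \ell:=\|G\|_{k-1}+\|\nabla v\|_{k-1}+\|\nabla s\|_{k-2}.
\]
\end{lemma}

\begin{proof}
For $|\beta|=k$, put $v_\beta=X^\beta v\in H^1_0$ and $s_\beta=X^\beta s$. Then
\[
-Lv_\beta+\nabla s_\beta=G_\beta:=X^\beta G+[X^\beta,L]v+[\nabla,X^\beta]s .
\]
The commutators have orders $k+1$ and $k$, and contain no term of order zero. Hence $\|G_\beta\|_{-1}+\|v_\beta\|+\|s_\beta\|_{-1}\le C\ell$. By \eqref{necas}, $\|s_\beta\|\le C(\|\nabla v_\beta\|+\ell)$. Testing the equation with $v_\beta$ gives
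\[
\la s_\beta,\dd v_\beta\ra=a(v_\beta,v_\beta)-\la G_\beta,v_\beta\ra .
\]
Commuting $X^\beta$ with $\nabla$ costs $C\ell$ in $L^2$. We conclude that
\begin{equation}\label{tan}
\begin{gathered}
\sum_{|\beta|=k}\la X^\beta s,X^\beta\dd v\ra\ge c\,\Theta-C\ell^2,\\
\Theta:=\sum_{|\beta|=k}\big(\|X^\beta\nabla v\|^2+\|X^\beta s\|^2\big).
\end{gathered}
\end{equation}

Now let $F=\nu\dd v-s$ and $\omega_{ij}=\d_jv^i-\d_iv^j$. The equation reads $\d_iF=-G^i-\mu\sum_j\d_j\omega_{ij}$. Since $\omega$ is antisymmetric,
\[
\Delta F=-\dd G,\qquad \d_\nn F=-\nn\cdot G-\mu\sum_{i,j}\nn_iX_j\omega_{ij}.
\]
The identities $\d_i=X_i+\nn_i\d_\nn$ and $\sum_i\nn_iX_i=(1-|\nn|^2)\d_\nn$ show that, modulo first-order operators,
\[
\d_\nn^2=\Delta-\sum_iX_i^2-\sum_i\nn_iX_i\d_\nn .
\]
By induction on the number of factors $\d_\nn$, every derivative of $F$ of order $k$ is therefore a combination, with bounded coefficients, of
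\[
X^\beta F\ \ (|\beta|=k),\qquad X^\beta\d_\nn F\ \ (|\beta|=k-1),\qquad \nabla^{k-2}\Delta F,
\]
and derivatives of $F$ of orders $1,\dots,k-1$. Hence $\|\nabla^kF\|^2\le C(\Theta+\ell^2)$, and
\[
\nu\la\nabla^ks,\nabla^k\dd v\ra=\|\nabla^ks\|^2+\la\nabla^ks,\nabla^kF\ra\ge\frac12\|\nabla^ks\|^2-C(\Theta+\ell^2).
\]
Adding a large multiple of \eqref{tan} proves the lemma.
\end{proof}

\subsection{Estimates for higher derivatives}\label{ssec:high}

We say that a quantity is \emph{of lower order}, and denote it by $\mL$, if for every $\sigma>0$ its modulus is at most $\sigma D+C_{\Lambda,\sigma}(D_0+ND)$. This class is closed under multiplication by $C_\Lambda$, and it contains $(D|\mL|)^{1/2}$.

By the interpolation and trace inequalities of Appendix \ref{app:ineq}, the squares of
\begin{equation}\label{lower}
\begin{gathered}
\|\nabla p\|,\qquad\|\nabla\psi\|_1,\qquad\|\nabla\psi\|_\infty,\\
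\|\varpi(p,\psi)\|_\infty,\qquad\|(\nabla\psi,\nabla^2\psi)\|_{L^2(\Gamma)}
\end{gathered}
\end{equation}
are of lower order. By \eqref{pert2} and \eqref{eb}, so are $\|\d_tp\|^2$ and $\|\d_t\psi\|^2$. Interpolating with $\|\d_t\psi\|_2$, we see that the same holds for $\|\d_t\psi\|_1^2$ and $\|\nabla\d_t\psi\|_{L^2(\Gamma)}^2$.

Condition (H3) gives $\|(\nabla\tr,\nabla^2\tu)\|_\infty\le C_\Lambda$. In the derivatives of $G$ and $h$, every linear term in which $p$, $\phi$ or $\psi$ is not differentiated carries a factor controlled by (H3). Such a term is bounded in $L^2$ by $C_\Lambda\|\varpi(p,\psi)\|_\infty$. The nonlinear terms are bounded by $C_\Lambda ND^{1/2}$. Leibniz' rule therefore gives
\begin{gather}
\|G\|_1^2+\|h\|_1^2=\mL,\label{G}\\
\|\nabla^2(h+\gamma P_+\dd\psi)\|^2\le C\kappa^2\big(\|\nabla^3\psi\|^2+\|\nabla^2p\|^2\big)+\mL.\label{h}
\end{gather}
In \eqref{h}, the only linear terms of top order are $(\tP-P_+)\nabla^2\dd\psi$ and $\dd\tu\,\nabla^2p$, whose coefficients are small by (H1). The elliptic estimate \eqref{ell}, applied to \eqref{ppsi}, yields
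\begin{equation}\label{psi3}
\|\nabla^3\psi\|^2\le C\|\nabla^2p\|^2+\mL .
\end{equation}

\begin{lemma}\label{lem:high}
If $\kappa$ is small, independently of $\Lambda$, then in the time-integrated sense
\begin{gather}
\ddt Q_2(p,p)+c\|\nabla^2p\|^2\le\mL,\label{high1}\\
\ddt a(\d_t\psi,\d_t\psi)+c\big(\|\d_t^2\psi\|^2+\|\d_t\psi\|_2^2\big)\le C\|\nabla^2p\|^2+\mL.\label{high2}
\end{gather}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:tr} to \eqref{pp}, for each of the operators $Y=\d^\alpha$ and $Y=X^\beta$ in $Q_2$. By (H1) and \eqref{lower}, the commutators and the terms containing $\dd u$ contribute at most $C\kappa\|\nabla^2p\|^2+\mL$.

On $\Gi$ we have $p=0$ and $\psi=0$, so that $h=-\gamma P(\rho_b)\dd\psi$ there. Thus \eqref{trace} gives first $|\nabla p|\le C_\Lambda|\nabla\psi|$, and then
\[
|\nabla^2p|\le C_\Lambda\big(|\nabla\psi|+|\nabla^2\psi|+|\nabla\d_t\psi|\big)\qquad\text{on }\Gi .
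\]
Hence the inflow boundary integrals are of lower order. Using \eqref{h} and \eqref{psi3}, we obtain
\[
\frac12\ddt Q_2(p,p)+\gamma P_+Q_2(p,\dd\psi)\le C\kappa\|\nabla^2p\|^2+\mL .
\]
We apply Lemma \ref{lem:damp} to \eqref{ppsi} with $k=2$ and $\ep=1$. By \eqref{lower} and \eqref{G}, $\ell^2=\mL$. Since the constant multiplying $\kappa$ does not depend on $\Lambda$, this proves \eqref{high1}.

Differentiating \eqref{ppsi} in time gives
\[
\rho\d_t^2\psi-L\d_t\psi=-\nabla\d_tp-\d_t\rho\,\d_t\psi+\d_t(b_1-\rho\psi\cdot\nabla\psi).
\]
We have $|\d_t\rho|\le C|\d_tp|$ and $\nabla\d_tp=\nabla h-\nabla(u\cdot\nabla p)$. So the squared $L^2$ norm of the right-hand side is at most $C\|\nabla^2p\|^2+\mL$. Multiplying by $\d_t^2\psi$, and applying \eqref{ell} to $\d_t\psi$, we obtain \eqref{high2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Fix $\kappa_0$ so that Lemmas \ref{lem:low} and \ref{lem:high} hold. Add a small multiple $\sigma_3$ of \eqref{high2} to \eqref{high1}, and use \eqref{psi3}. Choosing $\sigma$ small in the definition of $\mL$, we get
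\[
\ddt\big\{Q_2(p,p)+\sigma_3a(\d_t\psi,\d_t\psi)\big\}+cD\le C_\Lambda(D_0+ND).
\]
Adding a large multiple $A_\Lambda$ of Lemma \ref{lem:low} removes $D_0$ from the right-hand side. The term $C_\Lambda ND$ is then absorbed by taking $\delta_0$ small.

It remains to compare $A_\Lambda E+Q_2(p,p)+\sigma_3a(\d_t\psi,\d_t\psi)$ with $\|\phi\|_2^2+\|\psi\|_3^2$. By \eqref{ppsi} and \eqref{ell},
\[
\|\psi\|_3\le C_\Lambda(\|\d_t\psi\|_1+\|p\|_2+\|\psi\|_2),\qquad \|\d_t\psi\|\le C_\Lambda(\|\psi\|_2+\|p\|_1).
\]
After interpolating $\|\psi\|_2$ between $\|\psi\|$ and $\|\psi\|_3$, we see that the two quantities are equivalent, with constants depending on $\Lambda$. Integration in time completes the proof.
\end{proof}

\section{Stationary solutions}\label{sec:st}

In Sections \ref{ssec:app}--\ref{ssec:fix}, we work under the assumptions of Theorem \ref{thm:3d}. Constants may depend on $g$ and $g_0$, but not on $\ep$ or $\eta$. Put
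\[
y=x/\ep,\qquad \tu(x)=\ep U(y),\qquad \tP(x)=P_++S(y),\qquad \varrho(S)=\big((P_++S)/K\big)^{1/\gamma}.
\]
The stationary problem on $\Omega_\ep$ becomes
\begin{equation}\label{scaled}
\begin{gathered}
U\cdot\nabla S+\gamma(P_++S)\dd U=0,\\
-LU+\nabla S=-\ep^2\dd\big(\varrho(S)U\otimes U\big),
\end{gathered}
\end{equation}
with $U=g$ on $\Gamma$ and $S=P(\rho_b)-P_+$ on $\Gi$. We keep the names $\Gamma$, $\Gi$, $\Go$ for the dilated boundaries. Derivatives and norms refer to $y$ unless stated otherwise, and $z=d/\ep$ is the distance from $y$ to the boundary.

Let $\mM=W^{3,\infty}+H^3$, with the usual norm of a sum. Uniformly in $\ep$, we have $\|f_1f_2\|_3\le C\|f_1\|_\mM\|f_2\|_3$ and $\|f\|_{W^{1,\infty}}\le C\|f\|_\mM$.

\subsection{Approximate solution}\label{ssec:app}

Let $j=\rho_b\,g\cdot\nn>0$ on $\Gi$. Let $(u^0,p^0)(x)$ be the decaying solution of the Stokes problem
\begin{gather*}
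-\mu\Delta u^0+\nabla p^0=0,\quad \dd u^0=0\quad\text{in }\Omega,\\
u^0=g\ \text{ on }\Go,\qquad u^0=g+(j/\rho_+-g\cdot\nn)\nn\ \text{ on }\Gi .
\end{gather*}
It is smooth, and $|\nabla_x^ku^0|+(1+r)|\nabla_x^kp^0|\le C_k(1+r)^{-1-k}$; see \cite[Chapter V]{Ga}.

Put $\rho_e=\varrho(\ep p^0)$ on $\Gi$. For $x'\in\Gi$, define $W(x',z)$ and $\Sigma(x',z)$ by
\begin{equation}\label{layer}
\nu\d_zW=\Sigma:=P\Big(\frac{j}{j/\rho_e+W}\Big)-P(\rho_e),\qquad W(x',0)=\frac j{\rho_b}-\frac j{\rho_e}.
\end{equation}
The function $\Sigma$ vanishes at $W=0$, and its derivative with respect to $W$ is uniformly negative there. Also $W(x',0)=O(\kappa)$. Hence $W$, $\Sigma$ and each of their derivatives in $(x',z)$ are $O(\kappa e^{-cz})$. Differentiating the definition of $\Sigma$ gives
\begin{equation}\label{layer2}
(j/\rho_e+W)\d_z\Sigma+\gamma\big(P(\rho_e)+\Sigma\big)\d_zW=0 .
\end{equation}
Near $\Gi$, we evaluate $W$ and $\Sigma$ at the boundary point $x'$ nearest to $x$. Near $\Go$, we set them equal to zero.

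Choose $u^1(x)$, with fixed bounded support and with each derivative bounded uniformly in $\ep$ and $\eta$, such that $u^1=\ep^{-1}(j/\rho_e-j/\rho_+)\nn$ on $\Gi$ and $u^1=0$ on $\Go$. Define
\begin{equation}\label{approx}
U_a(y)=u^0(\ep y)+\ep u^1(\ep y)+W\nn,\qquad S_a(y)=\ep p^0(\ep y)+\vartheta\Sigma .
\end{equation}
This pair satisfies the boundary conditions exactly. Fix $R$ such that $\{|x|<R\}$ contains the obstacles and the supports of $\vartheta$ and $u^1$. The residuals are
\[
r_a=U_a\cdot\nabla S_a+\gamma(P_++S_a)\dd U_a,\qquad R_a=-LU_a+\nabla S_a .
\]

\begin{lemma}\label{lem:app}
We have $|U_a|\le C(1+\ep|y|)^{-1}$, $\|\nabla U_a\|_2\le C\ep^{-1}$ and
\begin{gather}
\|(S_a,\nabla U_a)\|_{W^{3,\infty}}+\sum_{k=1}^4\|(1+z)\nabla^kS_a\|_\infty\le C\kappa,\label{app1}\\
\|r_a\|_3+\|R_a\|_2+\|R_a\|_{\dot H^{-1}}\le C\kappa .\label{app2}
\end{gather}
Moreover, $R_a=0$ and $\dd U_a=0$ for $|y|\ge R/\ep$.
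\end{lemma}

\begin{proof}
Every $y$-derivative which does not act on the variable $z$ produces a factor $\ep$. This gives all the assertions except \eqref{app2}.

In the layer, $L(W\nn)$ and $\nabla(\vartheta\Sigma)$ both equal $\nu\d_z^2W\,\nn$, up to $O(\ep\kappa e^{-cz})$. Furthermore, near $\Gi$,
\[
U_a\cdot\nn=j/\rho_e+W+O(\ep(1+z)),\qquad P_++S_a=P(\rho_e)+\Sigma+O(\ep^2z),
\]
where $\vartheta=1$. Where $\vartheta\ne1$, we have $z\ge c/\ep$, and the layer terms are exponentially small. By \eqref{layer2} and the Stokes equations, after decreasing $c$,
\begin{align*}
|\nabla^kr_a|&\le C\ep\kappa e^{-cz}+C\ep^2(1+\ep|y|)^{-3},\\
|\nabla^kR_a|&\le C\ep\kappa e^{-cz}+C\ep^3\mathbf 1_{\{|y|<R/\ep\}}
\end{align*}
for $k\le3$. The dilated boundary has area $O(\ep^{-2})$, and the ball $\{|y|<R/\ep\}$ has volume $O(\ep^{-3})$. Hence $\|r_a\|_3+\|R_a\|_2+\|zR_a\|\le C(\kappa+\sqrt\ep)$. Finally, $\|R_a\|_{\dot H^{-1}}\le C\|zR_a\|$ by \eqref{hardy3}.
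\end{proof}

\subsection{Linear problem}

Consider on $\Omega_\ep$ the problem
\begin{equation}\label{lin}
\begin{gathered}
w\cdot\nabla s+\gamma P_+\dd v=f,\qquad -Lv+\nabla s=G,\\
v\in\dot H^1_0,\qquad s=0\ \text{ on }\Gi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lin}
Let $w=U_a+\bar v$, where $\bar v\in\dot H^1_0$ and $\nabla\bar v\in H^3$. Suppose that $\kappa_1:=\kappa+\|\nabla\bar v\|_3$ is small, independently of $\ep$. For $f\in H^3$ and $G\in\dot H^{-1}\cap H^2$, the problem \eqref{lin} has a unique solution with $(s,\nabla v)\in H^3$, and
\begin{align}
\|s\|+\|\nabla v\|&\le C\big(\|f\|+\|G\|_{\dot H^{-1}}\big),\label{lin0}\\
\|s\|_3+\|\nabla v\|_3&\le C\big(\|f\|_3+\|G\|_{\dot H^{-1}}+\|G\|_2\big).\label{lin3}
\end{align}
The estimate \eqref{lin0} holds for every solution with $s\in H^1$, $f\in L^2$ and $G\in\dot H^{-1}$.
\end{lemma}

\begin{proof}
Note that $\|w\|_\infty\le C$ and $\|\nabla w\|_\mM\le C\kappa_1$. Subtracting the solution of $-Lv=G$ in $\dot H^1_0$ and using \eqref{ell}, we may assume that $G=0$. Let $v_s\in\dot H^1_0$ solve $-Lv_s+\nabla s=0$, and put $\mathcal Ts=\gamma P_+\dd v_s$. By \eqref{ell}, $\|\nabla v_s\|_k\le C\|s\|_k$ for $0\le k\le3$. Testing with a field as in \eqref{bog} gives $\|s\|\le C\|\nabla v_s\|$. Together with Lemma \ref{lem:damp}, this shows that
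\begin{equation}\label{T}
\begin{gathered}
\la s,\mathcal Ts\ra=\gamma P_+a(v_s,v_s)\ge c\|s\|^2,\\
Q_3(s,\mathcal Ts)\ge c\|\nabla^3s\|^2-C\|s\|_2^2 .
\end{gathered}
\end{equation}
The same lower bounds hold for $\mathcal T_\tau=\tau\mathcal T+(1-\tau)\mathrm{Id}$, uniformly in $\tau\in[0,1]$. By the boundary conditions, $\la s,w\cdot\nabla s\ra\ge-C\kappa_1\|s\|^2$. This proves \eqref{lin0} and uniqueness.

Let $s\in H^4$ vanish on $\Gi$. For each operator $Y$ in $Q_3$,
\[
\|[Y,w\cdot\nabla]s\|\le C\big(\|\nabla w\|_\mM+\ep\|w\|_\infty\big)\|s\|_3 .
\]
Near $\Gi$, we have $\d_\nn s=(w\cdot\nabla s-\sum_iw_iX_is)/(w\cdot\nn)$ and $w\cdot\nn\ge c$. Tangential derivatives of $s$ vanish on $\Gi$. By induction on the number of normal derivatives, the derivatives of $s$ of order at most three on $\Gi$ are bounded by those of $w\cdot\nabla s$ of order at most two. Since the integral over $\Go$ has a favourable sign, integration by parts gives
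\begin{equation}\label{Q3}
Q_3(s,w\cdot\nabla s)\ge-C\kappa_1\|s\|_3^2-C\sum_{k\le2}\|\nabla^k(w\cdot\nabla s)\|_{L^2(\Gi)}^2 .
\end{equation}
Suppose now that $w\cdot\nabla s+\mathcal T_\tau s=f$. By the trace and interpolation inequalities, the last sum is at most
\[
\sigma(\|f\|_3+\|s\|_3)^2+C_\sigma(\|f\|+\|s\|)^2\qquad\text{for every }\sigma>0 .
\]
Combining \eqref{T}, \eqref{Q3}, the bound $\|s\|\le C\|f\|$ and interpolation, we obtain
\begin{equation}\label{tau}
\|s\|_3\le C\|f\|_3,\qquad\text{uniformly in }\tau\text{ and }\ep .
\end{equation}

For existence, assume first that $\bar v$ is smooth with bounded support. Let $\tau=0$ and $f\in C_c^\infty(\overline{\Omega}_\ep)$. We subtract a cut-off of the local solution of the non-characteristic Cauchy problem near $\Gi$, and so reduce to the case where $f$ vanishes near $\Gi$. If $\Phi_t$ is the flow of $w$, the solution is then
\[
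s(y)=\int_0^\infty e^{-t}f(\Phi_{-t}y)\,dt,
\]
where the integrand is set to zero after the backward trajectory has reached $\Gi$. Such a trajectory cannot leave through $\Go$. The derivatives of $\Phi_{-t}$ of orders $1$ to $4$, and the reciprocal of its Jacobian, are $O(e^{C\kappa_1t})$. Hence $s\in H^4$.

By \eqref{tau} and density, $w\cdot\nabla+1$ is an isomorphism from
\[
\mathcal D=\{s\in H^3:\ w\cdot\nabla s\in H^3,\ s=0\text{ on }\Gi\},
\]
with the graph norm, onto $H^3$, and \eqref{Q3} extends to $\mathcal D$. Thus \eqref{tau} holds on $\mathcal D$ for every $\tau$, and the method of continuity gives the solution for $\tau=1$. For general $\bar v$, we approximate it in the norm $\|\nabla\cdot\|_3$ by smooth fields with bounded support which vanish on $\Gamma$. We then pass to the weak limit using \eqref{lin3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3d}}\label{ssec:fix}

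We look for a solution $(S,U)=(S_a+s,U_a+v)$ of \eqref{scaled} with $(s,v)$ in the set
\begin{equation}\label{ball}
\mathcal K=\big\{(s,v)\in H^3\times\dot H^1_0:\ \|s\|_3+\|\nabla v\|_3\le M\kappa,\ \ \|v\|_{L^{3,\infty}}\le\ep^{-1}\big\}.
\end{equation}
The constant $M\ge1$ is fixed below, and then $\kappa$ is taken so small that $M\kappa$ is small. By weak compactness and Fatou's lemma, $\mathcal K$ is complete for the norm $\|s\|+\|\nabla v\|$.

Given $(\bar s,\bar v)\in\mathcal K$, put $\bar S=S_a+\bar s$ and $\bar U=U_a+\bar v$. Let $(s,v)$ solve \eqref{lin} with $w=\bar U$ and
\begin{gather*}
f=-r_a-\bar v\cdot\nabla S_a-\gamma\bar S\dd\bar v-\gamma\bar s\dd U_a,\\
G=-R_a-\dd H,\qquad H=\ep^2\varrho(\bar S)\,\bar U\otimes\bar U .
\end{gather*}
The fixed points of the map $(\bar s,\bar v)\mapsto(s,v)$ are exactly the solutions of \eqref{scaled} with $(s,v)\in\mathcal K$.

\emph{Step 1: Sobolev bounds.} Lemma \ref{lem:app} gives
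\[
\|\bar U\|_\infty\le C,\qquad \|\bar U\|_{L^6}\le C\ep^{-1/2},\qquad \|\bar U\|_{L^{3,\infty}}+\|\nabla\bar U\|_2\le C\ep^{-1}.
\]
Since $\|\bar U\|_{L^4}^2\le C\|\bar U\|_{L^{3,\infty}}\|\bar U\|_{L^6}$, we obtain $\|H\|_3\le C\sqrt\ep\le C\kappa$. By \eqref{app1} and Hardy's inequality, $\|\bar v\cdot\nabla S_a\|_3\le C\kappa\|\nabla\bar v\|_2$. Hence \eqref{app2} and \eqref{lin3} yield
\[
\|s\|_3+\|\nabla v\|_3\le C_1(\kappa+M^2\kappa^2),
\]
with $C_1\ge1$ independent of $M$. We take $M=2C_1$ and $M^2\kappa\le1$.

\emph{Step 2: the bound in $L^{3,\infty}$.} Let $\chi(y)=\chi_0(\ep y)$, where $\chi_0=0$ for $|x|\le R$ and $\chi_0=1$ for $|x|\ge2R$. H\"older's inequality gives
\[
\|(1-\chi)v\|_{L^3}+\big\||v||\nabla\chi|\big\|_{L^{3/2}}\le C\ep^{-1/2}\|v\|_{L^6}\le C\ep^{-1/2}.
\]
Put $\pi=s-(\mu+\lambda)\dd v$. Since $R_a=0$ on the support of $\chi$, we have in $\R^3$
\begin{gather*}
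-\mu\Delta(\chi v)+\nabla(\chi\pi)=-\dd H_1+f_1,\\
H_1=\chi H+\mu\,v\otimes\nabla\chi,\qquad f_1=H\nabla\chi+\pi\nabla\chi-\mu(\nabla\chi\cdot\nabla)v .
\end{gather*}
The Stokes fundamental solution is $O(|y|^{-1})$. Its gradient and the gradient of the Newton kernel are $O(|y|^{-2})$. The convolution inequalities in weak Lebesgue spaces therefore give
\[
\|\chi v\|_{L^{3,\infty}}\le C\big(\|f_1\|_{L^1}+\|H_1\|_{L^{3/2,\infty}}+\|\dd(\chi v)\|_{L^{3/2}}\big).
\]
Here $\|f_1\|_{L^1}\le C\|\nabla\chi\|\le C\ep^{-1/2}$, and $\|H\|_{L^{3/2,\infty}}\le C\ep^2\|\bar U\|_{L^{3,\infty}}^2\le C$. On the support of $\chi$, the first equation in \eqref{lin} reads
\[
\gamma P_+\dd v=-\bar U\cdot\nabla(S_a+s)-\gamma\bar S\dd\bar v .
\]
On this set, $\nabla(S_a+s)$ and $\dd\bar v$ are bounded in $L^2$, and $\bar S$ is bounded in $L^6$. Thus $\|\chi\dd v\|_{L^{3/2}}\le C\ep^{-1/2}$. Altogether $\|v\|_{L^{3,\infty}}\le C\ep^{-1/2}\le\ep^{-1}$, so $\mathcal K$ is mapped into itself.

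\emph{Step 3: contraction.} Take two elements of $\mathcal K$, and let $\bar\Delta=\|\bar s_1-\bar s_2\|+\|\nabla(\bar v_1-\bar v_2)\|$. The difference of their images solves \eqref{lin} with $w=\bar U_1$. Besides the differences of $f$ and $G$, its right-hand side contains $-(\bar v_1-\bar v_2)\cdot\nabla s_2$, and
\[
\|(\bar v_1-\bar v_2)\cdot\nabla s_2\|\le\|\bar v_1-\bar v_2\|_{L^6}\|\nabla s_2\|_{L^3}\le C\kappa\bar\Delta .
\]
By \eqref{app1} and \eqref{hardy3}, the difference of $f$ is at most $C\kappa\bar\Delta$ in $L^2$. The difference of $H$ is at most $C\ep\bar\Delta$ in $L^2$. By \eqref{lin0}, the map is a contraction. It has a unique fixed point, which gives the stationary solution and the bounds \eqref{stbound}.

\emph{Step 4: stability.} We verify (H1)--(H3) in the variable $x$. The first part of (H1), with constant $C\kappa$, is contained in \eqref{stbound}. The second part is invariant under dilations. In the variable $y$, it follows from \eqref{hardy3}, since $|\nabla S_a|\le C\kappa/z$ and $\|\nabla s\|_{L^3}\le C\kappa$. Returning to $x$, we obtain from \eqref{approx} and \eqref{ball}
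\[
\|(\tr-\rho_+,\nabla\tu)\|+\|\nabla\tr\|_{L^2(r>R)}\le C\kappa,\qquad\|\tu\|_{L^6}\le C\ep .
\]
We have $|\dd\tu|\le C\kappa$ for $r<R$, and $\dd\tu=-\tu\cdot\nabla\tr/\tr$ for $r>R$. Hence $\|\dd\tu\|_{L^{3/2}}\le C\kappa$, and (H2) holds with constant $C\kappa$. Condition (H3) holds with a finite $\Lambda$, depending on $\ep$.

The threshold $\kappa_0$ in Theorem \ref{thm:ap} does not depend on $\Lambda$. So Corollary \ref{cor} applies as soon as $C\kappa_*\le\kappa_0$. \qed

\subsection{Proof of Theorem \ref{thm:ball}}

For the solution of Lemma \ref{lem:HM}, put
\[
v=1/\tr,\qquad j=\tr(1)U_b,\qquad \xi=(r^n-1)/n,\qquad w=\d_\xi v .
\]
The continuity equation gives $\tu=jv\,x/r^n$ and $\dd\tu=jw$. The momentum equation becomes
\begin{equation}\label{ode}
\begin{gathered}
\nu j\,\d_\xi w+bw=-(n-1)j^2v\,r^{2-3n},\\
b:=\gamma Kv^{-\gamma-1}-j^2r^{2-2n},
\end{gathered}
\end{equation}
where $c\le b\le C$. We regard \eqref{ode} as a linear equation for $w$.

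If $j<0$, the homogeneous solutions grow exponentially. They are excluded because $v$ is bounded. Integrating from infinity gives $|w|\le Cj^2r^{2-3n}$. If $j>0$, integrating from $\xi=0$ gives
\[
w=w(0)\exp\Big(-\int_0^\xi\frac b{\nu j}\Big)+O(j^2r^{2-3n}).
\]
Since $\int_0^\infty w\,d\xi=1/\rho_+-1/\rho_b$, it follows that $j|w(0)|\le C\kappa_b$. In both cases,
\[
|w|\le C\kappa_b|j|^{-1}e^{-c\xi/|j|}+Cj^2r^{2-3n}.
\]
Using $r-1\le\xi$ and $m=j/\rho_+$, we deduce that $|\tu|\le C\kappa_br^{1-n}$ and
\begin{gather*}
|\tr-\rho_+|+(r-1)|\nabla\tr|\le C\kappa_br^{2-2n},\\
|\nabla(\tu-m\,x/r^n)|\le C\kappa_br^{2-3n}.
\end{gather*}
With Hardy's inequality, these bounds give (H1) and (H2) with constant $C\kappa_b$.

We differentiate \eqref{ode} up to three times and argue in the same way. By induction,
\[
|\d_\xi^kw|\le C_jr^{2-3n-kn}\qquad\text{for }k\le3 .
\]
For $j<0$, the integration is always from infinity, and $C_j$ is bounded as $j\to0$. Thus $\nabla^k(\tr-\rho_+,\nabla\tu)=O(r^{-2})$ for $k\le3$. This gives (H3), with $\Lambda$ independent of $U_b$ in the outflow case. Corollary \ref{cor} completes the proof. \qed

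\appendix
\section{Appendix}

\subsection{Auxiliary inequalities}\label{app:ineq}

The domains $\Omega_\ep$, $0<\ep\le1$, are uniformly smooth on the unit scale. By localisation, the Sobolev, trace and interpolation inequalities hold on them with uniform constants. The same is true of the elliptic estimate \cite{ADN}
\begin{equation}\label{ell}
\|\nabla v\|_k\le C\big(\|Lv\|_{k-1}+\|\nabla v\|\big),\qquad v=0\text{ on }\Gamma,\quad k=1,2,3,
\end{equation}
of its analogue for $\Delta$, and of Ne\v{c}as' inequality
\begin{equation}\label{necas}
\|f\|\le C\big(\|f\|_{-1}+\|\nabla f\|_{-1}\big).
\end{equation}
On a bounded Lipschitz domain, \eqref{necas} holds without the first term on the right if $f$ has zero mean. For $f\in H^1$, we also use $\|f\|\le\sigma\|f\|_1+C_\sigma\|f\|_{-1}$. It follows by cutting off a thin boundary strip, whose contribution is controlled by $\|f\|_1$ with a small constant.

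For $n=3$, the following inequalities are invariant under dilations:
\begin{equation}\label{hardy3}
\begin{gathered}
\|v\|_{L^6}\le C\|\nabla v\|,\qquad\|fv\|\le C\|f\|_{L^{3,\infty}}\|\nabla v\|,\\
\|v/d\|\le C\|\nabla v\| .
\end{gathered}
\end{equation}
All three hold for $v\in\dot H^1_0$, and the first two also hold for $v\in H^1$. Moreover, by \cite[Section III.3]{Ga}, for every $s\in L^2$ there is $\zeta\in\dot H^1_0$ such that
\begin{equation}\label{bog}
\dd\zeta=s,\qquad\|\nabla\zeta\|\le C\|s\|,
\end{equation}
and this constant is also invariant under dilations.

Outside the unit disk, the logarithmic Hardy inequality \cite[Section II.6]{Ga} implies
\begin{equation}\label{hardy2}
\|r^{-3/2}f\|\le C\big(\|\nabla f\|+\|f\|_{L^2(\Omega_*)}\big).
\end{equation}
The last term may be omitted if $f=0$ on $\Gamma$. Joining $x$ to $\Omega_*$ by a chain of $O(r)$ unit disks shows that the $L^2$ norm of $f$ on a unit neighbourhood of $x$ is at most $Cr^{1/2}$ times the right-hand side of \eqref{hardy2}. Hence
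\[
\|\varpi f\|_\infty\le\sigma\|\nabla^2f\|+C_\sigma\big(\|\nabla f\|+\|f\|_{L^2(\Omega_*)}\big).
\]
For $n=3$, the same bound follows from \eqref{hardy3} and interpolation.

\begin{proposition}\label{prop:split}
Every $p\in H^1(\Omega)$ has a decomposition \eqref{split} with $p',p''\in H^1(\Omega)$.
\end{proposition}

\begin{proof}
Cover $\Omega$, with bounded overlap, by $O_0=\Omega_*$ and unit balls $O_i\subset\Omega$. Take a subordinate partition of unity $\chi_i$ with uniformly bounded gradients. Let $p_i$ be the mean of $p$ over $O_i$, and set $p''=\sum_i\chi_ip_i$. Then
\[
p'=\sum_i\chi_i(p-p_i),\qquad\nabla p''=\sum_i(p_i-p)\nabla\chi_i .
\]
By Ne\v{c}as' inequality and the bounded overlap,
\[
\sum_i\|p-p_i\|_{L^2(O_i)}^2\le C\sum_i\|\nabla p\|_{H^{-1}(O_i)}^2\le C\|\nabla p\|_{-1}^2 .
\]
This proves the first bound in \eqref{split}. The second follows from the trace theorem on $\Omega_*$.
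\end{proof}

\subsection{Transport equation and local existence}\label{app:local}

\begin{proposition}\label{prop:tr}
Let $u=\tu+\psi$, where $\psi\in L^\infty(0,T;H^3\cap H^1_0)\cap H^1(0,T;H^2)$. Let $h\in L^2(0,T;H^2)\cap H^1(0,T;H^1)$ and $q_0\in H^2$, with $q_0=0$ and $u_b\cdot\nabla q_0=h(0)$ on $\Gi$. Then the problem
\[
\d_tq+u\cdot\nabla q=h,\qquad q=0\text{ on }\Gi,\qquad q(0)=q_0
\]
has a unique solution $q\in C([0,T];H^2)\cap C^1([0,T];H^1)$. On $\Gi$,
\begin{equation}\label{trace}
|\nabla q|\le C'|h|,\qquad|\nabla^2q|\le C'\big(|h|+|\nabla h|+|\d_th|\big),
\end{equation}
where $C'$ depends only on $\Lambda$ and $\sup_t\|u\|_{W^{1,\infty}}$. For $Y=\d^\alpha$ or $X^\beta$ of order at most two, we have in the time-integrated sense
\begin{equation}\label{tren}
\begin{aligned}
\frac12\ddt\|Yq\|^2\le{}&\big\la Yq,\,Yh+[u\cdot\nabla,Y]q+\tfrac12(\dd u)Yq\big\ra\\
&+\frac12\int_{\Gi}(u_b\cdot\nn)|Yq|^2 .
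\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that the data are smooth, and that $h$ and $q_0$ have bounded support. A backward characteristic either reaches $t=0$ or meets $\Gi$ transversally. The solution is smooth on both sides of the characteristic surface issuing from $\{0\}\times\Gi$, and it is $C^1$ across this surface by the compatibility conditions. Differentiating the equation and integrating by parts gives \eqref{tren}.

On $\Gi$, we have $(u_b\cdot\nn)\d_\nn q=h$. Its temporal and tangential derivatives determine $\d_t\d_\nn q$ and $X_i\d_\nn q$. The normal derivative of the equation then determines $\d_\nn^2q$. This proves \eqref{trace}.

In general, we approximate $u$, $h$ and $q_0$ by smooth functions, keeping $u=u_b$ on $\Gamma$. The compatibility conditions are restored by adding to $q_0$ a lifting of the two boundary defects, which tends to zero in $H^2$. By \eqref{trace}, \eqref{tren} and Gronwall's inequality, the solutions are bounded in $L^\infty(0,T;H^2)$, and the traces of their second derivatives are bounded in $L^2((0,T)\times\Gi)$. The weak limit solves the problem and satisfies \eqref{trace}. Each $Yq$ solves a transport equation with a Lipschitz field and with $L^2$ source, initial value and inflow value. For such equations, Friedrichs' lemma gives uniqueness, continuity in $L^2$ and the energy inequality; see \cite{Ba}. This proves \eqref{tren} and the continuity in time.
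\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Consider the set of $\bar\psi$ with $\bar\psi(0)=u_0-\tu$, $\bar\psi=0$ on $\Gamma$ and
\[
\sup_{t\le T}\big(\|\bar\psi\|_3^2+\|\d_t\bar\psi\|_1^2\big)+\int_0^T\big(\|\d_t\bar\psi\|_2^2+\|\d_t^2\bar\psi\|^2\big)dt\le M^2 .
\]
Put $\bar u=\tu+\bar\psi$. By Proposition \ref{prop:tr} and \eqref{compa}, we can solve
\[
\d_tq+\bar u\cdot\nabla q=-\dd\bar\psi-\bar\psi\cdot\nabla\log\tr,\qquad q(0)=\log(\rho_0/\tr),
\]
with $q=0$ on $\Gi$. Since $\|f\|_{L^2(\Gamma)}^2\le C\|f\|\|f\|_1$, the time integral of the inflow term in \eqref{tren} is at most $C_M\sqrt T$. For small $T$, we thus obtain $\|q\|_2\le C_\Lambda$ and $\|\d_tq\|_1\le C_M$.

Set $\rho=\tr e^q$, and define $\phi$ and $p$ accordingly. We solve the linear parabolic system
\[
\rho\d_t\psi-L\psi=\bar G:=-\nabla p-\rho\bar u\cdot\nabla\bar\psi-\rho\bar\psi\cdot\nabla\tu-\phi\,\tu\cdot\nabla\tu
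\]
with $\psi=0$ on $\Gamma$ and $\psi(0)=u_0-\tu$. Since $\|\bar\psi\|_2\le\|\psi(0)\|_2+M\sqrt T$, we have $\|\bar G\|_1\le C_\Lambda$ for small $T$. Also $\|\d_t\bar G\|\le C_M$. By \eqref{compa}, $\d_t\psi(0)\in H^1_0$, and this value does not depend on $\bar\psi$. Testing the time-differentiated system with $\d_t^2\psi$, and applying \eqref{ell} to $\psi$ and $\d_t\psi$, we bound the quantity displayed above, for $\psi$, by $C_\Lambda$ if $T=T(M)$ is small. Hence the set is invariant for a large $M=M(\Lambda)$.

For two elements, let $\bar\Delta$ be the norm of $\bar\psi_1-\bar\psi_2$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The $L^2$ estimate for the transport equation gives $\|q_1-q_2\|\le C_M\sqrt T\,\bar\Delta$. The parabolic energy estimate then bounds $\psi_1-\psi_2$, in the same norm as $\bar\Delta$, by $C_M\sqrt T\,\bar\Delta$. So the map is a contraction for small $T$. Its fixed point solves \eqref{pert}, and belongs to $X(T)$ by Proposition \ref{prop:tr} and \eqref{ell}. The same difference estimates prove uniqueness.
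\end{proof}

\end{document}
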